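\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Points without universal $\beta$-expansions and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a base $\beta>1$ which is not an integer. An expansion $\sum_{i\ge1}d_i\beta^{-i}$ with digits in $\{0,\ldots,\lfloor\beta\rfloor\}$ is universal if it contains every finite block of digits. The set $V_\beta$ of points without a universal expansion is known to be Lebesgue null. Using randomly generated expansions, we prove that $V_\beta$ has Hausdorff dimension one if and only if $\beta$ is a Pisot number. This answers a question of Dajani and Jiang in the negative. For bases without exact overlaps, $V_\beta$ has the same dimension as the set of points with a unique expansion. Finally, the Salem numbers below the golden ratio for which some interior point has no universal expansion can accumulate only at the golden ratio.
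\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\beta>1$ is a real number which is not an integer. Put $m=\lfloor\beta\rfloor$, $\ell=m/(\beta-1)>1$ and $J=[0,\ell]$. An {\it expansion} of $x\in J$ is a sequence of digits $d_i\in\{0,\ldots,m\}$ such that
$$x=\sum_{i=1}^{\infty}\frac{d_i}{\beta^i}.$$
A {\it word} is a finite string $u=u_1\ldots u_n$ of digits, and $|u|=n$ is its length. We attach to it a polynomial and a map of the real line,
$$u(X)=\sum_{i=1}^n u_iX^{n-i},\qquad T_ux=\beta^nx-u(\beta).$$
Thus $T_{uv}=T_v\circ T_u$, and $x$ has an expansion beginning with $u$ precisely when $T_ux\in J$. For each $n$, the intervals $T_u^{-1}J$ with $|u|=n$ have length $\ell\beta^{-n}$ and their union is $J$. The {\it orbit} of $x$ is
$$O(x)=\bigcup_{n\ge0}O_n(x),\qquad\mbox{where}\quad O_n(x)=J\cap\{T_ux:|u|=n\}.$$
Once an expansion $(d_i)$ of $x$ has been chosen, we write $x_n=T_{d_1\ldots d_n}x$.

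Following Erd\H{o}s and Komornik [EK], an expansion is {\it universal} if every word occurs in it as a block of consecutive digits. Our subject is the set
$$V_\beta=\{x\in J: x\mbox{ has no universal expansion}\},$$
which always contains $0$ and $\ell$. Sidorov [S] showed that $V_\beta$ is Lebesgue null when $\beta<2$. Dajani and de Vries [DdV] went further.

\begin{Theorem}\label{ae}
Lebesgue almost every point of $J$ has $2^{\aleph_0}$ universal expansions.
\end{Theorem}

They produce expansions by letting a coin choose between the greedy and the lazy algorithm, as in [DK]. The resulting random system has an ergodic invariant measure with a positive density, and so a typical point meets every word.

The finer structure of $V_\beta$ is tied to the set
$$Y=\{u(\beta)-v(\beta):|u|=|v|\}.$$
A {\it Pisot number} is a real algebraic integer greater than $1$ whose other conjugates lie in the open unit disc. For a {\it Salem number} they lie in the closed unit disc, and at least one is on the boundary. We shall use the following theorem. Its first half goes back to Garsia [G]. Its second half is due to Feng [F, Theorem 1.1], who built on work of Akiyama and Komornik [AK].

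\begin{Theorem}\label{feng}
If $\beta$ is a Pisot number, then $Y$ has finitely many points in each bounded interval. Otherwise $Y$ is dense in $\R$.
\end{Theorem}

Suppose for the moment that $\beta<2$. By [EK], $V_\beta=\{0,\ell\}$ whenever the gaps between consecutive numbers of the form $u(\beta)$ tend to zero. This happens if $\beta\le2^{1/3}$ [AK], and also if $\beta<\sqrt2$ and $\beta^2$ is not a Pisot number [F]. Sidorov [S] suggested that $V_\beta=\{0,\ell\}$ for all non-Pisot $\beta$ below the golden ratio. In a Pisot base, on the other hand, $V_\beta$ contains $\mathbb{Q}(\beta)\cap J$ [B1]. Dajani and Jiang [DJ] raised the problem of finding the Hausdorff dimension of $V_\beta$. They proved that it equals $1$ if $\beta^n=\beta^{n-1}+\cdots+\beta+1$ for some $n\ge2$. These bases increase to $2$, and in [DJ, Section 4] they asked whether $\dim_HV_\beta=1$ for all $\beta$ in some interval $(2-\delta,2)$.

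Our purpose is to decide for every base whether the dimension is full. We show that
$$\dim_HV_\beta=1\quad\Longleftrightarrow\quad\beta\mbox{ is a Pisot number}.$$
So the question has a negative answer, and the exceptional set in Theorem~\ref{ae} has dimension less than $1$ exactly in the non-Pisot bases. We know of no earlier proof of $\dim_HV_\beta<1$ for any $\beta>\sqrt2$.

From [DdV] we take the idea of finding universal expansions by a random choice among algorithms which behave well with respect to Lebesgue measure. However, one cannot treat the words one at a time, because the resulting dimension bounds may tend to $1$ as the words get longer. We ask much less of our algorithms: they only have to spread the distribution of $x_n$ over many points. In Section 2 we prove that such spreading forces $O(x)$ to be dense. Section 3 introduces the algorithms, together with a bound for the dimension of the set on which they fail. The characterization of Pisot numbers is obtained in Section 4. In Section 5 we find $\dim_HV_\beta$ for all bases without exact overlaps, and we confirm Sidorov's suggestion for all but finitely many Salem numbers below any given $\beta_1<(1+\sqrt5)/2$. Section 6 lists what remains open.

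\section{Random expansions and dense orbits}

Let $W$ be the set of $x\in J$ whose orbit is not dense in $J$. If $x\in W$, then $O(x)\subset W$.

\begin{Lemma}\label{universal}
We have $W\subset V_\beta$. If $x\in(0,\ell)$ and $O(x)\cap(0,\ell)$ does not meet $W$, then $x$ has $2^{\aleph_0}$ universal expansions.
\end{Lemma}

\begin{pf}
Along a universal expansion, $(x_n)$ visits every interval $T_v^{-1}J$, and is therefore dense. For the second statement, call $u$ {\it good} if $T_ux\in(0,\ell)$. The empty word is good. If $u$ is good, then the orbit of $T_ux$ is dense. It meets $T_v^{-1}(0,\ell)$, so $u$ has a good extension ending in any prescribed word $v$. It also meets $(1/\beta,\ell/\beta)$, so $u$ has an extension $u'$ for which $u'0$ and $u'1$ are both good. Apply these two operations alternately, letting $v$ run through all words.
\end{pf}

Consider an expansion $(d_i)$ of $x$ and integers $0\le a<b$. A {\it detour} over the window $(a,b]$ is a word $v$ of length $b-a$ such that
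$$\delta=T_vx_a-x_b\not=0.$$
If we replace $d_{a+1}\ldots d_b$ by $v$ and keep all other digits, then for $t\ge b$ the point $x_t$ is shifted by $\beta^{t-b}\delta$, possibly out of $J$. Given $\varepsilon>0$, we say that the detour {\it matures} at time $t\ge b$ if
$$\varepsilon\le\beta^{t-b}|\delta|<\beta\varepsilon .$$
The next lemma adapts the way in which chains of close points are built in [EJK, Lemma 7]. Waiting for a small displacement to reach a prescribed size is also the principle of the exponential drift of Benoist and Quint [BQ].

\begin{Lemma}\label{detours}
Let $x\in W$ and $\rho>0$. There are $\varepsilon\in(0,1]$ and $M\in\N$ with the following property. For any expansion of $x$ and any $t$ with $x_t\in[\rho,\ell-\rho]$, there do not exist $M$ detours over pairwise disjoint windows which all mature at time $t$.
\end{Lemma}

\begin{pf}
Let $U\subset J$ be an open interval which misses $O(x)$. Then each $T_u^{-1}U$ misses $O(x)$ as well. Choose $n$ with $\ell\beta^{-n}<\rho/2$, and put
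$$\varepsilon=\min\{1,\beta^{-n-1}|U|\},\qquad M=2\lceil\rho/\varepsilon\rceil .$$
A subinterval of $J$ of length $\rho$ contains some $T_u^{-1}J$ with $|u|=n$. Hence it contains an open interval of length $\beta\varepsilon$ which misses $O(x)$.

Suppose that $M$ detours as in the statement exist. At least half of them shift $x_t$ in the same direction, say to the right. Carry these out one after another. The windows are disjoint, so the shifts add up. We obtain an increasing chain of points $T_ux$ with $|u|=t$, which starts at $x_t$, ends at or beyond $x_t+\rho$, and has steps smaller than $\beta\varepsilon$. Its points in $[x_t,x_t+\rho]\subset J$ belong to $O(x)$. This contradicts the previous paragraph.
\end{pf}

To find many detours we count scales. For a finite set $A\subset\R$ and $y\in A$, let $N_A(y)$ be the number of integers $j$ such that
\begin{equation}\label{scale}
\varepsilon\le\beta^j|y-y'|<\beta\varepsilon\quad\mbox{for some } y'\in A .
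\end{equation}
The following is a version of Kraft's inequality.

\begin{Lemma}\label{kraft}
With $B=\lfloor2\beta\rfloor+1$, we have $\sum_{y\in A}B^{-N_A(y)}\le1$.
\end{Lemma}

\begin{pf}
We use induction on $\#A$, the case $\#A\le1$ being trivial. Let $D>0$ be the diameter of $A$, and split $A$ into $B$ sets $A_i$ of diameter at most $D/B$. Each $y\in A_i$ is at distance at least $D/2>\beta D/B$ from some point of $A$. The integer $j$ belonging to this distance cannot arise from a point of $A_i$. Hence $N_A(y)\ge N_{A_i}(y)+1$, and each $A_i$ contributes at most $1/B$ to the sum.
\end{pf}

Let $\prob$ be the fair coin-tossing measure on $\Omega=\{0,1\}^{\N}$, and let $\mathcal{A}_n$ be the $\sigma$-algebra generated by $\omega_1,\ldots,\omega_n$. A {\it random expansion} of $x$ assigns to each $\omega$ an expansion of $x$, in such a way that $d_n$ is $\mathcal{A}_n$-measurable. For $w\ge1$, put
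$$h(w)=1+\max\log_\beta\frac1{|u(\beta)-v(\beta)|},\qquad k(w)=\min\{w,h(w)\},$$
where the maximum is over words of length $w$ with $u(\beta)\not=v(\beta)$. If $\beta$ is not a Pisot number, then $k(w)\to\infty$ by Theorem~\ref{feng}.

\begin{Proposition}\label{criterion}
Let $\beta$ be a non-Pisot base. Suppose that $x$ has a random expansion satisfying the following conditions, for some $\rho,c>0$.
\begin{itemize}
\item[(i)] $x_n\in[\rho,\ell-\rho]$ for all $n$ and all $\omega$.
\item[(ii)] For every large $w$ there are events $E_b$, $b\ge w$, such that $\{b:\omega\in E_b\}$ almost surely has lower density at least $c$, and
$$\prob\big(E_b\cap\{x_b=y\}\,\big|\,\mathcal{A}_{b-w}\big)\le e^{-ck(w)}\quad\mbox{for all }b\ge w\mbox{ and }y\in J.$$
\end{itemize}
Then $x\notin W$.
\end{Proposition}

\begin{pf}
Assume that $x\in W$, and take $\varepsilon$ and $M$ from Lemma~\ref{detours}. Put $c_1=c/(2\log B)$. Fix an integer $n\ge1$, let $w$ be large in terms of $n$, and write $h=h(w)$, $k=k(w)$.

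The set $A=O_w(x_{b-w})$ is $\mathcal{A}_{b-w}$-measurable and contains $x_b$. By Lemma~\ref{kraft}, at most $e^{ck/2}$ of its points have $N_A(y)\le c_1k$. So (ii) gives
$$\prob\big(N_A(x_b)>c_1k\big)\ge\prob(E_b)-e^{-ck/2}\ge\prob(E_b)-c/2 .$$
Since $A\subset J$, at most $n+\log_\beta(\ell/\varepsilon)\le c_1k/2$ of the integers $j$ counted by $N_A(x_b)$ are smaller than $n$. For each of the others, (\ref{scale}) provides a detour over $(b-w,b]$ which matures at time $b+j$.

Let $Q$ be the random set of pairs $(b,t)$ such that $t\ge b+n$ and some detour over $(b-w,b]$ matures at time $t$. By Fatou's lemma, the averages of $\prob(E_b)$ have lower limit at least $c$. Therefore
$$\liminf_{T\to\infty}\frac1T\,\mathbb{E}\,\#\{(b,t)\in Q:b\le T\}\ge\frac{cc_1k}{4}.$$
We bound the number of $b$ paired with a given $t$ in two ways. First, $1\le t-b<h$ by the definition of $h$, so there are at most $h$ of them. Secondly, distinct $b$ in one residue class modulo $w$ have disjoint windows, so by Lemma~\ref{detours} there are at most $Mw$ of them. Hence there are at most $Mk$, and the set $R$ of second coordinates of $Q$ satisfies
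\begin{equation}\label{density}
\liminf_{T\to\infty}\frac1T\,\mathbb{E}\,\#(R\cap[1,T])\ge\frac{cc_1}{4M}.
\end{equation}
At each $t\in R$ there matures a detour whose window lies in $(t-h-w,t-n]$.

The bound (\ref{density}) does not depend on $n$. Starting from $n_1=1$, choose $w_i$ as above for $n=n_i$, and then $n_{i+1}\ge h(w_i)+w_i$. This gives sets $R_1,R_2,\ldots$, each satisfying (\ref{density}). Adding up more than $4M^2/(cc_1)$ of these inequalities, we find an $\omega$ and a time $t$ which lies in at least $M$ of the sets $R_i$. The corresponding windows are pairwise disjoint, contrary to Lemma~\ref{detours}.
\end{pf}

\section{Cells, tilings and random algorithms}

Put $r=(\ell-1)/2$ and $K=[r,r+1)$. This interval of length $1$ is centred in $J$. Since $\beta r<r+1$, repeated use of the digit $0$ takes any point of $(0,r]$ into the interior of $K$. By symmetry, the digit $m$ does the same for $[r+1,\ell)$. Lemma~\ref{universal} now shows that
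\begin{equation}\label{reduce}
W\cap K\ \subset\ V_\beta\ \subset\ \{0,\ell\}\cup\bigcup_uT_u^{-1}(W\cap K),
\end{equation}
and that each point of $J$ outside the set on the right has $2^{\aleph_0}$ universal expansions. In particular $\dim_HV_\beta=\dim_H(W\cap K)$.

The {\it cell} of a nonempty word $u$ is the interval $\Delta(u)=T_u^{-1}K$, of length $\beta^{-|u|}$. From $\beta K\subset[r,r+m+1)$ we see that the cells of the words of any given length cover $K$. By a {\it subinterval} of $K$ we always mean one of the form $[y,y')$ with $y<y'$. A {\it cover} of a subinterval $I$ is a finite family of nonempty words, repetitions allowed, whose cells cover $I$. Fix $s_0\in(0,1)$ such that
$$\theta_0=2^{1-s_0}\Big(1-\frac1{2\beta}\Big)^{s_0}<1 .$$
A {\it tiling} of $I$ is a family $\cC$ of nonempty words whose cells are pairwise disjoint, lie in $I$ and have total length $|I|$, and for which $\sum_{u\in\cC}\beta^{-s_0|u|}<\infty$. A tiling of $K$ defines an algorithm for expanding almost every point: apply $T_u$ on $\Delta(u)$, and repeat. This map preserves Lebesgue measure on $K$.

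\begin{Lemma}\label{tilings}
Let $I$ be a subinterval of $K$.
\begin{itemize}
\item[(i)] $I$ has a cover by at most $6\beta$ cells of length at most $|I|$.
\item[(ii)] $I$ has an infinite tiling with $\sum\beta^{-s_0|u|}\le|I|^{s_0}/(1-\theta_0)$.
\item[(iii)] Let $\cC$ be a tiling of $I$ and let $\eta>0$. Then $I$ has a cover consisting of a finite part of $\cC$ and further words $v$ with $\sum_v\beta^{-s_0|v|}<\eta$.
\end{itemize}
\end{Lemma}

\begin{pf}
(i) Choose $n$ with $|I|/\beta\le\beta^{-n}<|I|$, and a minimal cover of $I$ by words of length $n$. Its cells lie in an interval of length $3|I|$, and no point belongs to three of them.

(ii) Choose $n$ with $|I|/(2\beta)\le\beta^{-n}<|I|/2$, and remove from $I$ a cell of length $\beta^{-n}$ containing its midpoint. Two subintervals $I_1,I_2$ remain, with $|I_1|+|I_2|\le(1-\frac1{2\beta})|I|$. By concavity, $|I_1|^{s_0}+|I_2|^{s_0}\le\theta_0|I|^{s_0}$. Repeat this in $I_1$ and $I_2$, and so on. The removed cells form the required tiling.

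(iii) Remove the cells of a finite set $\cC'\subset\cC$ from $I$. Finitely many subintervals $I_i$ remain, and each is tiled by a part of $\cC\setminus\cC'$. Hence $\sum_i|I_i|^{s_0}\le\sum_{u\in\cC\setminus\cC'}\beta^{-s_0|u|}$, which is as small as we please. Now cover each $I_i$ by means of (i).
\end{pf}

A {\it random algorithm} assigns to each $(\omega,x)\in\Omega\times K$ a sequence of words $u^1,u^2,\ldots$, of length at most some constant $L$, in the following way. Put $\tau_0=0$ and $\tau_j=|u^1\ldots u^j|$. Step $j$ starts at time $\tau=\tau_{j-1}$ from the point $x_\tau=T_{u^1\ldots u^{j-1}}x\in K$. First a cover $\cC_j$ of $K$ is selected, depending only on $u^1,\ldots,u^{j-1}$ and $\omega_1,\ldots,\omega_\tau$. Then a word $u^j\in\cC_j$ with $x_\tau\in\Delta(u^j)$ is chosen, as a Borel function of these data, of $x_\tau$ and of $\omega_{\tau+1}$.

The concatenation $u^1u^2\ldots$ is a random expansion of $x$. One digit multiplies the distance to either endpoint of $J$ by at most $\beta$, and $(x_n)$ returns to $K$ at least every $L$ digits. So condition (i) of Proposition~\ref{criterion} always holds, with $\rho=r\beta^{-L}$.

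The next lemma takes over the role played by the ergodic theorem in [DdV].

\begin{Lemma}\label{dimension}
Let $0<s\le1$ and $\theta<1$. Suppose that each cover $\cC_j$ of a random algorithm carries a function $\gamma_j:\cC_j\to\R$, depending on the same data as $\cC_j$, such that
$$\sum_{u\in\cC_j}\beta^{-s|u|}e^{-\gamma_j(u)}\le\theta .$$
Then for all $x\in K$ outside a set of Hausdorff dimension at most $s$, almost surely $\gamma_1(u^1)+\cdots+\gamma_j(u^j)\ge0$ for all large $j$.
\end{Lemma}

\begin{pf}
Let $B_j$ be the set of $(\omega,x)$ for which this sum is negative. Fix $\omega$. By induction,
$$\sum\beta^{-s|u^1\ldots u^j|}e^{-\gamma_1(u^1)-\cdots-\gamma_j(u^j)}\le\theta^j,$$
where we sum over all possible outcomes of the first $j$ steps. Hence the section of $B_j$ at $\omega$ is covered by cells $\Delta(u^1\ldots u^j)$ with $\sum|\Delta|^s\le\theta^j$. The set of exceptional $x$ is Borel. If its dimension exceeded $s$, then by Frostman's lemma it would carry a probability measure $\mu$ with $\mu(I)\le C|I|^s$ for all intervals $I$. But then $(\prob\otimes\mu)(B_j)\le C\theta^j$. By the Borel--Cantelli lemma and Fubini's theorem, $\mu$-almost no $x$ would be exceptional.
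\end{pf}

\section{Main Theorem}

We now construct, in each non-Pisot base, a random algorithm to which Proposition~\ref{criterion} applies. There are two constructions. The first uses choices which can never be undone. A pair of nonempty words $(u,v)$ is a {\it fork} if
$$(uu')(\beta)\not=(vv')(\beta)\quad\mbox{for all words $u',v'$ with }|uu'|=|vv'| .$$
The {\it domain} of the fork is $\Delta(u)\cap\Delta(v)$.

\begin{Proposition}\label{forks}
Let $\beta$ be a non-Pisot base and let $0<s\le1$. Suppose that $K$ is covered by the domains of finitely many forks, together with the cells of a finite family $\cC$ satisfying $\sum_{u\in\cC}\beta^{-s|u|}<1$. Then $\dim_HV_\beta\le s$.
\end{Proposition}

\begin{pf}
At every step we use the cover made up of $\cC$ and the words of the forks. If $x_\tau$ lies in the domain of one of the forks, take the first such fork $(u,v)$, and let $\omega_{\tau+1}$ choose between $u$ and $v$. We then call $\tau$ a {\it fork time}. Otherwise take the first word of $\cC$ whose cell contains $x_\tau$.

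Let $\gamma_j=-\eta$ on $\cC$, and $\gamma_j=\lambda-\eta$ on the words of the forks. If $\eta>0$ is small and $\lambda$ is large, Lemma~\ref{dimension} applies. Fix $x$ outside its exceptional set. Almost surely, for large $j$, at least $\eta j/\lambda$ of the first $j$ steps start at a fork time. So the fork times have lower density at least $\alpha=\eta/(\lambda L)$.

Let $w\ge2L$, and let $R_b\le w$ be the number of fork times in $[b-w,b-L]$. Almost surely the averages of $R_b$ have lower limit at least $\alpha w/2$. Hence the events $E_b=\{R_b\ge\alpha w/4\}$ occur with lower density at least $\alpha/4$.

Take $\omega\in E_b$ with $x_b=y$. Let $\omega'$ have the same first $b-w$ coordinates, and suppose that it also gives $x_b=y$. We claim that $\omega'_{\tau+1}=\omega_{\tau+1}$ for all fork times $\tau\in[b-w,b-L]$ of $\omega$. If not, consider the first $\tau$ at which this fails. The two expansions agree up to time $\tau$ and continue with the two different words of a fork, both completed by time $b$. So they give different values of $x_b$, a contradiction. The claim shows that
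$$\prob\big(E_b\cap\{x_b=y\}\,\big|\,\mathcal{A}_{b-w}\big)\le2^{-\alpha w/4}.$$
As $k(w)\le w$, Proposition~\ref{criterion} gives $x\notin W$. Now use (\ref{reduce}).
\end{pf}

The absence of forks has arithmetic consequences. The estimate below is of the kind introduced in [G].

\begin{Lemma}\label{dichotomy}
If $\beta$ is not a Pisot number, then one of the following holds.
\begin{itemize}
\item[(a)] There is a fork whose domain is a subinterval of $K$.
\item[(b)] $\beta$ is algebraic, it has a conjugate of modulus $1$, and $h(w)=O(\log w)$.
\end{itemize}
Every Salem number satisfies {\rm (b)}.
\end{Lemma}

\begin{pf}
Suppose that (a) fails. Let $\delta=u(\beta)-v(\beta)$ with $|u|=|v|=w$ and $0<|\delta|<1$. By Theorem~\ref{feng}, such $\delta$ exist and can be arbitrarily small. Fix a word $a$ with $T_a^{-1}J\subset K$. Since $T_{av}=T_{au}+\delta$, the set $\Delta(au)\cap\Delta(av)$ is a subinterval of $K$. So $(au,av)$ is not a fork, which means that
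\begin{equation}\label{return}
\delta=\sum_{i=1}^nc_i\beta^{-i}\quad\mbox{for some $n$ and integers }|c_i|\le m .
\end{equation}
In particular $\beta$ is algebraic. Let $|\cdot|_\nu$ be an absolute value of $\mathbb{Q}(\beta)$ extending one of the standard absolute values of $\mathbb{Q}$. If $|\beta|_\nu>1$, then $|\delta|_\nu\le m/(|\beta|_\nu-1)$ by (\ref{return}). If $|\beta|_\nu<1$, then $|\delta|_\nu\le m/(1-|\beta|_\nu)$ by the definition of $\delta$. These two cases account for finitely many $\nu$. If $|\beta|_\nu=1$, then $|\delta|_\nu\le1$ for non-archimedean $\nu$, and $|\delta|_\nu\le mw$ for archimedean $\nu$. The product formula now gives
$$|\delta|\ge c\,w^{-q},$$
where $c>0$ depends only on $\beta$, and $q$ is the number of conjugates of $\beta$ on the unit circle. As $\delta$ can be arbitrarily small, $q\ge1$. This proves (b).

For a Salem number, $|\beta|_\nu>1$ only for the given real absolute value. The same estimate then holds without (\ref{return}).
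\end{pf}

In case (b) the sets $O_w(x)$ have only polynomially many points, so the first construction cannot work. Instead we shall make a twisted sum of the digits follow an independent random walk. Until the end of the proof of Proposition~\ref{neutral} we assume (b), and we fix a conjugate $p$ of modulus $1$. Let $\sigma:\mathbb{Q}(\beta)\to\mathbb{C}$ be the embedding with $\sigma(\beta)=p$. The number $z=1/p$ is not a root of unity, because $\beta$ is not. For a constant $F\in\mathbb{C}$ and $|\zeta|=1$, define
$$D(u)=\sum_{i=1}^{|u|}u_iz^i=z^{|u|}\sigma(u(\beta)),\qquad G(u)=D(u)+z^{|u|}F,$$
$$g_\zeta(u)=\re\big(\zeta\,(G(u)-F)\big).$$
Note that $G(uv)=D(u)+z^{|u|}G(v)$, and that $|g_\zeta(u)|\le C_0|u|$ with $C_0=m+2|F|$.

Given $c>0$ and a random algorithm, put
$$Z_n=c\sum_{i=1}^n(2\omega_i-1),\qquad e_n=Z_n-\re G(d_1\ldots d_n).$$
For the step $j$ starting at $\tau=\tau_{j-1}$, let $\zeta_j=z^\tau$ if $e_\tau\ge0$, and $\zeta_j=-z^\tau$ otherwise. Then $g_{\zeta_j}(u^j)$ is the amount by which this step moves $\re G$ in the direction of $Z_\tau$.

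\begin{Lemma}\label{steering}
Let $F\in\mathbb{C}$, $c>0$ and $x\in K$. Suppose that a random algorithm satisfies, almost surely,
\begin{equation}\label{gain}
\sum_{i=1}^jg_{\zeta_i}(u^i)\ge2c\,\tau_j\quad\mbox{for all large }j .
\end{equation}
Then $x\notin W$.
\end{Lemma}

\begin{pf}
During one step, $e_n$ changes by at most $H=(C_0+c)L$. Write $\tau=\tau_{j-1}$ and $\tau'=\tau_j$. We claim that
$$|e_{\tau'}|\le|e_\tau|+c|u^j|-g_{\zeta_j}(u^j)+2H\cdot1_{\{|e_\tau|\le H\}} .$$
By symmetry assume $e_\tau\ge0$. Then $e_{\tau'}$ is at most the sum of the first three terms on the right. If $e_\tau>H$, then $e_{\tau'}>0$. Otherwise $e_{\tau'}\ge-H$, so $|e_{\tau'}|\le e_{\tau'}+2H$. This proves the claim. Summing over the steps and using (\ref{gain}), we get
$$2H\cdot\#\{i<j:|e_{\tau_i}|\le H\}\ge c\,\tau_j-|e_0|$$
for large $j$. So the events $E_b=\{|e_b|\le H\}$ almost surely occur with lower density at least $c/(2H)$.

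If $x_b=y$, then $(d_1\ldots d_b)(\beta)=\beta^bx-y$. Applying $\sigma$, we see that $y$ determines $G(d_1\ldots d_b)$. On $E_b\cap\{x_b=y\}$, the walk $Z_b$ therefore lies in a fixed interval of length $2H$. Given $\mathcal{A}_{b-w}$, this has probability $O(w^{-1/2})$. Since $k(w)=O(\log w)$, Proposition~\ref{criterion} applies.
\end{pf}

To obtain (\ref{gain}) we need algorithms which push $G$ in any desired direction. Define the {\it value} of a tiling by the absolutely convergent series
$$\val(\cC)=\sum_{u\in\cC}\beta^{-|u|}G(u).$$
Fix a tiling $\cC^0$ of $K$, and choose $F$ so that $\val(\cC^0)=F$. This linear equation can be solved: since $\sum_{\cC^0}\beta^{-|u|}=1$ and $z^{|u|}\not=1$, we have $\sum_{\cC^0}\beta^{-|u|}z^{|u|}\not=1$.

\begin{Lemma}\label{value}
For each $\zeta$ on the unit circle there is a tiling $\cC$ of $K$ such that $\re\big(\zeta(\val(\cC)-F)\big)>0$.
\end{Lemma}

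\begin{pf}
We first show that some tiling of $K$ has a value different from $F$. Suppose not. The tilings of a subinterval $I$ can all be completed to tilings of $K$ in the same way, so they have a common value $\Phi(I)$. The function $\Phi$ is additive over adjacent intervals, and $\Phi(I)=O(|I|^{s_0})$ by Lemma~\ref{tilings}(ii). Hence
$$\psi(y)=\Phi(I_y),\qquad I_y=\big[r+\tfrac13+y,\ r+\tfrac23+y\big),\qquad|y|\le\tfrac13,$$
is continuous.

Let $\delta=u(\beta)-v(\beta)$ with $|u|=|v|=n$, and let $|y|,|\delta|<1/6$. Adding a common prefix does not change $\delta$, so we may assume that $T_u^{-1}J\subset K$. If $\cC$ tiles $I_y$ and $\cC'$ tiles $I_{y+\delta}$, then $u\cC$ and $v\cC'$ tile the same subinterval $T_u^{-1}I_y=T_v^{-1}I_{y+\delta}$. Equating their values, we find
$$\tfrac13D(u)+z^n\psi(y)=\tfrac13D(v)+z^n\psi(y+\delta).$$
Thus $\psi(y+\delta)-\psi(y)=\sigma(\delta)/3$ does not depend on $y$. As $Y$ is dense and $\psi$ is continuous, $\psi$ is affine near $0$. So $\sigma(\delta)/\delta$ is the same for all small nonzero $\delta\in Y$. Comparing $\delta$ with $\beta\delta\in Y$ gives $p=\beta$, which is absurd.

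So there is a tiling $\cC$ of $K$ with $\val(\cC)\not=F$. Fix $a\in\cC^0$. Then $\cC'=(\cC^0\setminus\{a\})\cup a\cC$ is again a tiling of $K$, and
$$\val(\cC')-F=(z/\beta)^{|a|}\,(\val(\cC)-F).$$
The powers of $z^{|a|}$ are dense in the circle, so iterating this operation proves the lemma.
\end{pf}

\begin{Proposition}\label{neutral}
In case {\rm (b)} we have $\dim_HV_\beta<1$.
\end{Proposition}

\begin{pf}
By Lemma~\ref{value} and compactness, there are $c_0>0$ and finitely many tilings of $K$ such that, for each $\zeta$, one of them, say $\cC(\zeta)$, satisfies
$$\sum_{u\in\cC(\zeta)}\beta^{-|u|}g_\zeta(u)\ge c_0 .$$
Choose $c\in(0,1]$ so that $3c\sum\beta^{-|u|}|u|\le c_0/2$ for all these tilings. Consider
$$f_\zeta(\lambda)=\sum_{u\in\cC(\zeta)}\beta^{-|u|}\exp\big(-\lambda(g_\zeta(u)-3c|u|)\big),\qquad0\le\lambda\le\frac{(1-s_0)\log\beta}{2(C_0+3)}.$$
We have $f_\zeta(0)=1$ and $f_\zeta'(0)\le-c_0/2$, and $f_\zeta''$ is bounded uniformly in $\zeta$ and $\lambda$. So we can fix $\lambda>0$ with $f_\zeta(\lambda)\le1-c_0\lambda/4$ for all $\zeta$.

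For any word $u$, the expression being summed is at most $\beta^{-s_0|u|}$. By Lemma~\ref{tilings}(iii), we may therefore replace each of our finitely many tilings by a cover, at a cost of at most $c_0\lambda/8$. Let $\cC^*(\zeta)$ be the cover which replaces $\cC(\zeta)$, and put $s=1-c\lambda/\log\beta\in(0,1)$. Then
$$\sum_{u\in\cC^*(\zeta)}\beta^{-s|u|}\exp\big(-\lambda(g_\zeta(u)-2c|u|)\big)\le1-c_0\lambda/8 .$$
At step $j$, use the cover $\cC_j=\cC^*(\zeta_j)$ and take its first word whose cell contains $x_\tau$. This is a random algorithm, because $\zeta_j$ depends only on the earlier words and on $\omega_1,\ldots,\omega_\tau$. Apply Lemma~\ref{dimension} with $\gamma_j(u)=\lambda(g_{\zeta_j}(u)-2c|u|)$. It gives (\ref{gain}) for all $x\in K$ outside a set of dimension at most $s$. By Lemma~\ref{steering} and (\ref{reduce}), $\dim_HV_\beta\le s$.
\end{pf}

For Pisot numbers we extend the theorem of [DJ]. As in [B1], the point is that the sets $O_n(x)$ have bounded size.

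\begin{Proposition}\label{pisot}
If $\beta$ is a Pisot number, then $\dim_HV_\beta=1$.
\end{Proposition}

\begin{pf}
Take an infinite tiling of $K$, and a finite part $\cC$ of it whose words have length at most $L$. The maps $T_u^{-1}$, $u\in\cC$, satisfy the open set condition on the interior of $K$. The dimension $s$ of their attractor $\Lambda$ is thus given by $\sum_{u\in\cC}\beta^{-s|u|}=1$. We have $s<1$, and $s\to1$ as $\cC$ exhausts the tiling.

Each $x\in\Lambda$ has an expansion which is a concatenation of words of $\cC$. Along it, every $x_n$ lies in $\Lambda'=\bigcup_{|v|\le L}T_v\Lambda$. The points of $O_n(x)$ differ from $x_n$ by elements of $Y$, so
$$O(x)\subset\Lambda'+(Y\cap[-\ell,\ell]).$$
By Theorem~\ref{feng}, the set on the right is a finite union of compact null sets. Hence $\Lambda\subset W\subset V_\beta$.
\end{pf}

We can now combine the three cases.

\begin{Theorem}\label{main}
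For a non-integer $\beta>1$, we have $\dim_HV_\beta=1$ if and only if $\beta$ is a Pisot number. In every other non-integer base, all points of $J$ outside a set of Hausdorff dimension less than $1$ have $2^{\aleph_0}$ universal expansions.
\end{Theorem}

\begin{pf}
By Lemma~\ref{dichotomy} and Propositions~\ref{neutral} and~\ref{pisot}, for the first statement it remains to show that $\dim_HV_\beta<1$ for a non-Pisot base in case (a). Let $I$ be the domain of the fork. The set $K\setminus I$ consists of at most two subintervals, of total length less than $1$. By Lemma~\ref{tilings}(ii) and (iii), it is covered by the cells of a finite family $\cC$ with $\sum_{u\in\cC}\beta^{-|u|}<1$. Then $\sum_{u\in\cC}\beta^{-s|u|}<1$ for some $s<1$, and Proposition~\ref{forks} applies. The second statement follows from the sentence containing (\ref{reduce}).
\end{pf}

\noindent
{\bf Remark 1.} There are only countably many Pisot numbers. So no interval consists of bases with $\dim_HV_\beta=1$, and this answers the question of [DJ].

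\section{Bases without exact overlaps, and Salem bases below the golden ratio}

For two classes of bases the algorithms can be chosen more efficiently. Say that $\beta$ has {\it no exact overlaps} if $u(\beta)\not=v(\beta)$ for all distinct words $u,v$ of the same length. This holds for all transcendental $\beta$. Let $U_\beta$ be the set of points with a unique expansion. Its dimension has been studied in detail; see for instance [KKL].

\begin{Theorem}\label{formula}
If $\beta$ has no exact overlaps, then $\dim_HV_\beta=\dim_HU_\beta$.
\end{Theorem}

\begin{pf}
The orbit of a point of $U_\beta$ misses $(1/\beta,\ell/\beta)$, so $U_\beta\subset W\subset V_\beta$. The $(m+1)^n$ numbers $u(\beta)$ with $|u|=n$ are distinct and lie in $[0,\ell\beta^n]$. Hence $Y$ accumulates at $0$, and $\beta$ is not a Pisot number. Moreover, any two words form a fork, provided that neither is a prefix of the other.

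Let $\Xi$ be the set of $x\in\overline K$ which do not lie in the interior of the domain of any fork. This set is compact. Suppose that $x\in\overline K$ has two expansions and that $0,\ell\notin O(x)$. Take two distinct prefixes of the same length, and extend each of them until it takes $x$ into the interior of $K$. The resulting fork shows that $x\notin\Xi$. So $\Xi\setminus U_\beta$ is countable.

Let $\dim_HU_\beta<s\le1$. We can cover $\Xi$ by finitely many open intervals $I_i$ with $\sum|I_i|^s<1/(6\beta)$. By Lemma~\ref{tilings}(i), the sets $I_i\cap K$ are covered by the cells of a finite family $\cC$ with $\sum_{u\in\cC}\beta^{-s|u|}<1$. The compact set $\overline K\setminus\bigcup I_i$ is covered by the domains of finitely many forks. Proposition~\ref{forks} gives $\dim_HV_\beta\le s$.
\end{pf}

For a Salem base we are free to choose the conjugate $p$. If it is close to $1$, then steering $G$ amounts to controlling the frequency of the digits. Below the golden ratio such control is possible from every interior point, as was shown by Baker [B2]. We only need the following weak form of this fact.

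\begin{Lemma}\label{bias}
Let $\sqrt2\le\beta_1<(1+\sqrt5)/2$. There is an $L$ such that, for all $\beta\in[\sqrt2,\beta_1]$ and $x\in K$, there are words $u^+,u^-$ of length at most $L$ with
$$T_{u^\pm}x\in K,\qquad\pm\sum_i\big(u^\pm_i-\tfrac12\big)\ge\tfrac12 .$$
\end{Lemma}

\begin{pf}
Fix $\beta$ and $x\in\overline K$. Expand $x$ by taking $d_{n+1}=1$ exactly when $\beta x_n>1$. Then $x_n$ enters $(0,1]$ and stays there. From then on the block $11$ does not occur, because $\beta(\beta-1)<1$. The expansion does not end in $(10)^\infty$, because $\beta/(\beta^2-1)>1$. So the excess of zeros over ones tends to infinity. Take a long prefix, and append zeros, if necessary, until the image of $x$ lies in the interior of $K$. This gives $u^-$. The symmetry $x\mapsto\ell-x$ exchanges the digits and gives $u^+$. The same words serve all nearby pairs $(\beta,x)$, so the lemma follows by compactness.
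\end{pf}

\begin{Theorem}\label{salem}
Let $\beta_1<(1+\sqrt5)/2$. For all but finitely many Salem numbers $\beta\le\beta_1$, every $x\in(0,\ell)$ has a universal expansion.
\end{Theorem}

\begin{pf}
The square of a Salem number is not a Pisot number. So the case $\beta<\sqrt2$ follows from the results of [EK] and [F] quoted in Section 1. Assume that $\sqrt2\le\beta\le\beta_1$, and take $L$ from Lemma~\ref{bias}.

Only finitely many Salem numbers in this range have a given degree $n$, and their Weil height is $(\log\beta)/n$. Bilu's theorem [Bi] states that if the degrees of a sequence of algebraic numbers tend to infinity and their heights tend to zero, then their conjugates become equidistributed on the unit circle. Thus, with finitely many exceptions, we can choose $p$ so that $z=e^{i\phi}$ with $0<\phi\le1/(20L^3)$.

Now take $F=z/(2-2z)$, so that $G(u)-F=\sum_i(u_i-\frac12)z^i$. Given $x\in K$ and $\zeta$, let $u$ be $u^+$ or $u^-$ according to the sign of $\re\zeta$. Since $|z^i-1|\le L\phi$ for $i\le L$,
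\begin{equation}\label{onestep}
g_\zeta(u)\ge\tfrac12|\re\zeta|-\tfrac12L^2\phi .
\end{equation}
Repeat this with $T_ux$ and $\zeta z^{|u|}$ in place of $x$ and $\zeta$, until the total length first exceeds $2\pi/\phi$. Let $v$ be the concatenation of these words. As $g_\zeta(uu')=g_\zeta(u)+g_{\zeta z^{|u|}}(u')$, the estimates (\ref{onestep}) can be added. There are at most $2\pi/\phi+1$ of them, so the error terms total at most $4L^2$. The direction $\zeta$ makes a full turn, by angles of at most $L\phi$. Therefore $|\re\zeta|\ge1/2$ in at least $1/(L\phi)$ of the estimates, and
$$g_\zeta(v)\ge\frac1{4L\phi}-4L^2\ge1,\qquad T_vx\in K,\qquad|v|\le L'=2\pi/\phi+L .$$
Put $c=1/(2L')$. At step $j$, take from the cover consisting of all nonempty words of length at most $L'$ the first word $v$ with $T_vx_\tau\in K$ and $g_{\zeta_j}(v)\ge1$. This random algorithm satisfies (\ref{gain}) for every $x\in K$ and every $\omega$. By Lemmas~\ref{dichotomy} and~\ref{steering}, $W\cap K$ is empty, and (\ref{reduce}) completes the proof.
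\end{pf}

\section{Open problems and final remarks}

1. We have not proved Sidorov's suggestion that $V_\beta=\{0,\ell\}$ for every non-Pisot $\beta$ below the golden ratio. In that range each interior point has a continuum of expansions. The following example, which should be compared with the discrete spectra found in [BH], shows that this property of a point is not enough.

\medskip
\noindent
{\bf Example 1.} Let $\beta\approx1.7221$ be the Salem number with $\beta^4-\beta^3-\beta^2-\beta+1=0$, and let $x=\ell/2\approx0.692$. Both digits are available only on $[1/\beta,\ell/\beta]\approx[0.581,0.804]$. After the digit $1$, the point $x$ passes through approximately $0.192$, $0.331$, $0.571$ and $0.983$, and then returns to $x$ exactly. The digit $0$ gives the mirror image. So the expansions of $x$ are the concatenations of $10001$ and $01110$. There are $2^{\aleph_0}$ of them, and none is universal.

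\medskip
2. Theorems~\ref{main} and~\ref{formula} determine $\dim_HV_\beta$ except at the non-Pisot bases with exact overlaps. For these, Theorem~\ref{main} gives $\dim_HU_\beta\le\dim_HV_\beta<1$. For which of them is the first inequality strict?

\medskip
3. Is $\dim_HV_\beta$ bounded away from $1$ on each compact set of bases which contains no Pisot number and no integer?

\medskip
4. Komornik has conjectured that the gaps between consecutive numbers $u(\beta)$ tend to zero for every non-Pisot $\beta$ below the golden ratio; see [F]. This asks for $O_n(x)$ to be nearly dense for all large $n$. The proof of Proposition~\ref{criterion} averages over the time $t$, and gives no information about a time prescribed in advance.

\end{document}
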